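\documentclass[aps,prd,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\av}[1]{\Big\langle\!\!\Big\langle #1\Big\rangle\!\!\Big\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\s}[1]{\slashed{#1}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title{Axial Anomaly and Meson Mass in the Light-Cone Sum Rules for $D_{(s)}\to\eta^{(\prime)}l\nu_l$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the contribution of the anomaly matrix element $\langle\eta^{(\prime)}|\alpha_sG\tilde G|0\rangle$ to the light-cone sum rules for the vector, scalar and tensor form factors of heavy meson decays into $\eta$ and $\eta'$. It is not suppressed by $\alpha_s$ and involves no new parameter. We give it in closed form at twist four and as a parametric integral to all orders in the meson mass. The mass dependence of the chirally enhanced term is summed as well. In a leading-order evaluation the $\eta'/\eta$ form factor ratios for $D$ and $D_s$ lie 7--8\% below their pure mixing values, which would be mistaken for a gluonic Gegenbauer moment $|B_2^g|\approx7$--$12$. For $B$ decays the shift is 3\%.
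\end{abstract}

\maketitle

\section{INTRODUCTION}

Semileptonic decays of heavy mesons are among the few clean processes in which one can look for the two-gluon component of the $\eta'$. Ball and Jones \cite{BJ} calculated the twist-two gluon term in the light-cone sum rule (LCSR) for $B\to\eta^{(\prime)}$. Offen, Porkert and Sch\"afer \cite{OPS} extended the analysis to $D$ and $D_s$. They found that the uncertainty of the $\eta'/\eta$ ratios is dominated by the gluonic Gegenbauer moment $B_2^g$, because the quark contributions follow the $\eta$--$\eta'$ mixing pattern and cancel. A deviation from the mixing value would then measure $B_2^g$.

The axial anomaly spoils this cancellation in two ways. First, the light-cone expansion contains the operator $\alpha_sG\tilde G$. Its coefficient comes from a loop, but its matrix element is as large as that of the divergence of the axial current, so it belongs to the leading order. Second, the anomaly makes the $\eta'$ heavy, and $m_{\eta'}^2/m_c^2\approx0.6$ is not small.

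Later work accounts for these effects in part. Agaev et al.\ \cite{ABOPS} derived the anomalous term in one twist-four distribution amplitude (DA) and extended it to the others by an ansatz. The sum rules of \cite{DM,MR} use these DAs and keep the meson mass in the hard amplitudes. The recent analysis \cite{HCY} adds the factorizable terms of twist five and six \cite{Rusov}, with a quark part that again follows the mixing pattern. All of them include the two-gluon coefficient function at twist two only. To our knowledge the coefficient of $G\tilde G$ in these sum rules has not been calculated.

We calculate it here for all three form factors. Our main results are eqs.~(\ref{exactV}) and (\ref{exactT}), which are exact in the meson mass, and their twist-four limit (\ref{tw4}). The same argument replaces the ansatz of \cite{ABOPS} by the rule (\ref{rule}) and sums the mass corrections to the chirally enhanced term, eq.~(\ref{odd}).

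Our method is matching on two on-shell gluons. The anomaly of light-ray operators was derived in \cite{MT}. Two-gluon matrix elements were used to study it, and to absorb the associated pole into twist-two distributions, in \cite{BHV,BHS}. We apply this idea to a heavy-light correlator and keep the terms beyond the pole.

Section II fixes the mixing scheme and notation. The sum rules are derived in section III and evaluated in section IV, and section V discusses the results and their limits. The loop calculation is given in the appendix.

\section{MIXING SCHEME AND ANOMALY}

Let $P=\eta,\eta'$ and let $\psi$ be the light quark in the weak current. We define
\begin{equation}
\langle P(p)|\bar\psi\gamma_\mu\gamma_5\psi|0\rangle=-if_Pp_\mu,\qquad
\langle P|\bar\psi i\gamma_5\psi|0\rangle=\rho_P,\qquad
\langle P|\frac{\alpha_s}{4\pi}G\tilde G|0\rangle=a_P .
\end{equation}
The sign of $\tilde G$ is chosen such that the anomaly equation reads
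\begin{equation}
f_Pm_P^2=h_P+a_P,\qquad h_P=2m_\psi\rho_P .
\label{anomaly}
\end{equation}
The twist-two quark DA is $\varphi_P(u)=6u\bar u[1+a_2C_2^{3/2}(2u-1)+\dots]$, with $\bar u=1-u$. The gluon DA and $B_2^g$ are normalized as in \cite{BJ,OPS}.

Section III does not depend on a mixing scheme. For the numerics we use the quark-flavour scheme \cite{FKS}, in which
\begin{equation}
(f_\eta,f_{\eta'})=\frac{f_q}{\sqrt2}(\cos\phi,\sin\phi)\quad(\psi=u,d),\qquad
(f_\eta,f_{\eta'})=f_s(-\sin\phi,\cos\phi)\quad(\psi=s),
\end{equation}
and $\varphi_P$ and $\rho_P/f_P$ are the same for both mesons. Eq.~(\ref{anomaly}) then fixes \cite{FKS,BN}
\begin{equation}
\begin{pmatrix}a_\eta\\ a_{\eta'}\end{pmatrix}
=\frac{m_{\eta'}^2-m_\eta^2}{\sqrt2}\sin\phi\cos\phi
\begin{pmatrix}\sqrt2f_s\cos\phi-f_q\sin\phi\\ \sqrt2f_s\sin\phi+f_q\cos\phi\end{pmatrix}.
\label{aP}
\end{equation}
A contribution proportional to $f_P$ or $\rho_P$ gives the form factor ratio $\tan\phi$ for $D$ and $B$, and $-\cot\phi$ for $D_s$. A contribution containing $a_P$ or $m_P^2$ does not.

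\section{DERIVATION OF THE SUM RULES}

\subsection{CORRELATION FUNCTION}

We write $c$ for the heavy quark, $m$ for its mass and $H$ for the heavy meson. All formulas also hold for bottom. The correlation function is
\begin{equation}
F[\Gamma]=i\int d^4x\,e^{iqx}\langle P(p)|T\{\bar\psi\Gamma c(x),\,m\,\bar c\,i\gamma_5\psi(0)\}|0\rangle ,
\end{equation}
with the decompositions
\begin{equation}
F[\gamma_\mu]=Fp_\mu+\tilde Fq_\mu,\qquad
F[-i\sigma_{\mu\nu}q^\nu]=F^T\,[q^2p_\mu-(pq)q_\mu].
\end{equation}
The invariant amplitudes depend on $q^2$ and $s=(p+q)^2$. The sum rules are \cite{DM}
\begin{equation}
f_+=C_H\,\mathcal BF,\quad f_++f_-=2C_H\,\mathcal B\tilde F,\quad f_T=(m_H+m_P)C_H\,\mathcal BF^T,\qquad
C_H=\frac{e^{m_H^2/M^2}}{2m_H^2f_H},
\label{SR}
\end{equation}
and $f_0=f_++q^2f_-/(m_H^2-m_P^2)$. Here $\mathcal B$ is the Borel transformation with continuum subtraction. It maps $1/(s_*-s)$ to $\theta(s_0-s_*)e^{-s_*/M^2}$, and higher poles follow by differentiation in $s_*$.

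We count $gG$ as a quantity of order one and calculate each new coefficient at its lowest order. We neglect terms of order $m_\psi a_P$ and, like all earlier work, operators with three gluon field strengths.

\subsection{SEPARATION OF THE ANOMALY}

The operator $G\tilde G$ enters both through its own coefficient function and through the equations of motion of the twist-four quark operators. Both contributions can be obtained at once.

Let $\langle gg|$ be a colour-singlet state of two on-shell gluons with $k_1+k_2=p$, $p^2=m_P^2$ and $J^P=0^-$. Spin zero requires equal helicities and an isotropic distribution, and parity fixes the relative sign of the two helicity configurations. The state is therefore unique. We normalize it by
\begin{equation}
\langle gg|\frac{\alpha_s}{4\pi}G\tilde G|0\rangle=a_P ,
\label{norm}
\end{equation}
so that a quark loop attached to the two gluons counts as order one. The operators of the light-cone expansion fall into four classes.

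(i) Operators with two field strengths of the same duality have equal matrix elements in $\langle P|$ and $\langle gg|$. To see this, note that for either state an operator $O$ may be replaced by the parity-odd part $\bar O$ of its average over rotations in the rest frame. Among two-gluon states of momentum $p$, $\bar O$ creates only the one above. For a suitable number $\lambda$ the operator $\bar O-\lambda G\tilde G$ thus has no on-shell two-gluon matrix element, and its bilinear part vanishes by the free field equations. By the QCD field equations and $[D_\mu,D_\nu]\propto G_{\mu\nu}$ it reduces to three-gluon and quark-antiquark-gluon operators. The former are neglected. The latter give an $O(\alpha_s)$ correction to the usual three-particle terms.

(ii) Operators with two field strengths of opposite duality create gluons of opposite helicity and vanish in $\langle gg|$. They include those defining the twist-two gluon DA.

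(iii) Quark-antiquark-gluon operators vanish in $\langle gg|$ at this order, because a massless quark loop with at most one on-shell gluon attached has no scale. Chirally odd operators vanish by chirality.

(iv) Chirally even quark bilinears do not vanish. In the appendix we find, for any $x^2$ and with a straight Wilson line,
\begin{equation}
\langle gg|\bar\psi(x)\gamma_\mu\gamma_5\psi(0)|0\rangle=-i\,\frac{a_P}{p^2}\,p_\mu\av{e^{i\kappa x}},\qquad \kappa=vk_1+wk_2 .
\label{bilocal}
\end{equation}
The double bracket denotes $\int_0^1dv\int_0^1dw$ together with the average over the direction of $k_1$ in the rest frame. On the light cone the momentum fraction $y$ of a gluon is uniformly distributed, and the quark carries the fraction $u=vy+w\bar y$. Its distribution is the twist-two DA of the reference state,
\begin{equation}
\varphi_A(u)=-2(u\ln u+\bar u\ln\bar u).
\end{equation}
Since $\int du\,u\bar u\varphi_A=7/36$, its second Gegenbauer moment is $7/108$.

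Now consider the difference $\langle R|=\langle P|-\langle gg|$. All operator identities hold for it, since they are linear. By (i), $G\tilde G$ and its nonlocal generalizations drop out of these identities and out of the correlation function. Apart from the known gluon DA, $R$ thus behaves like a flavour non-singlet meson of mass $m_P$. By (ii) and (iii) its gluon, three-particle and chirally odd DAs are those of $P$, while
\begin{equation}
f_R\,\varphi_R=f_P\,\varphi_P-\frac{a_P}{m_P^2}\,\varphi_A .
\end{equation}
The non-singlet twist-four DAs \cite{BBL,ABOPS} therefore apply to $R$ with the substitutions
\begin{equation}
m_P^2f_P\to h_P,\qquad m_P^2f_P\,a_2\to h_Pa_2+a_P\Big(a_2-\frac{7}{108}\Big).
\label{rule}
\end{equation}
The first agrees with the ansatz of \cite{ABOPS}. The second differs from it by the last term.

The physical correlation function is the sum of those for $R$ and $gg$. We recombine their twist-two terms into that of the physical meson. The usual sum rule, with (\ref{rule}), must then be supplemented by
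\begin{equation}
F_A=F_{gg}-\frac{a_Pm^2}{p^2}\int_0^1\!du\,\frac{\varphi_A}{D},\qquad
\tilde F_A=\tilde F_{gg},\qquad
F_A^T=F^T_{gg}-\frac{a_Pm}{p^2}\int_0^1\!du\,\frac{\varphi_A}{D},
\label{FA}
\end{equation}
where $D=m^2-(q+up)^2$. We call (\ref{FA}) the anomaly term.

\subsection{THE TWO-GLUON AMPLITUDE}

The amplitude $F_{gg}$ is the heavy-light loop with two gluons attached in all possible ways. It is ultraviolet and infrared finite, so it can be calculated in four dimensions and needs no prescription for $\gamma_5$. We use the abbreviations
\begin{gather}
\sigma=\frac{v+w}{2},\qquad\delta=v-w,\qquad\Delta=\min(v,w)-vw,\qquad Q=q+\kappa,\nonumber\\
r(x)=(k_2x)k_1-(k_1x)k_2,\qquad Y(x)=\bar\sigma x+\frac{\delta}{p^2}\,r(x),
\end{gather}
and, with $m_\tau^2=m^2-\tau p^2$,
\begin{equation}
\cH_\tau=\frac1{m_\tau^2(m_\tau^2-Q^2)},\qquad
\hat\cH=\cH_\Delta-p^2\!\int_0^\Delta\! d\tau\,\frac{\partial\cH_\tau}{\partial Q^2},\qquad
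L=m^2\!\int_0^\Delta\! d\tau\,\frac{\cH_\tau}{m_\tau^2}.
\end{equation}
The calculation in the appendix gives for the vector current
\begin{equation}
F_{gg}[\gamma_\mu]=a_Pm^2\av{\frac{p_\mu}{p^2(m^2-Q^2)}+Y_\mu(Q)\,\hat\cH+p_\mu\int_0^\Delta d\tau\,\cH_\tau},
\label{exactV}
\end{equation}
and for the scalar and tensor currents
\begin{equation}
F_{gg}[\Gamma]=\frac{a_Pm}{4}\av{\tr\,\Gamma\Big[\frac{\s Q\s p}{p^2(m^2-Q^2)}+\frac{1-2\sigma}{m^2-Q^2}-\s p\s Q\,L\Big]}.
\label{exactT}
\end{equation}

The sum rules need the dependence on $s$. For $q^2\le0$, the region used for charm in \cite{OPS}, choose $n$ with $n^2=nq=0$ and $np=1$. Then
\begin{equation}
k_1=yp+\tfrac12(\bar y-y)p^2n+k_\perp,\qquad k_\perp^2=-y\bar yp^2,
\end{equation}
with $y$ and the azimuth of $k_\perp$ uniformly distributed. With $z=u-vw$ and $\zeta=\delta\,(k_\perp q)$ one has
\begin{equation}
Q^2=us+\bar uq^2-zp^2+2\zeta .
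\end{equation}
Contracting with $n$, or taking the transverse component, we obtain
\begin{align}
F_{gg}&=a_Pm^2\av{\frac1{p^2(m^2-Q^2)}+\Big(z-\frac{\zeta}{p^2}\Big)\hat\cH+\int_0^\Delta d\tau\,\cH_\tau},\nonumber\\
\tilde F_{gg}&=a_Pm^2\av{\Big[\bar\sigma+\frac{\zeta}{q^2}\Big(1+\frac{pq}{p^2}\Big)\Big]\hat\cH},\label{inv}\\
F^T_{gg}&=a_Pm\av{\Big(1+\frac\zeta{q^2}\Big)\Big[\frac1{p^2(m^2-Q^2)}+L\Big]}.\nonumber
\end{align}
All denominators are linear in $s$, so $\mathcal B$ can be applied under the integrals.

To locate the singularities let $\xi_1=\max(v,w)-u$ and $\xi_2=u-\min(v,w)$. Then $\bar u\ge\xi_1$, $z-\tau\ge z-\Delta=\xi_2$ and $\zeta^2\le-\xi_1\xi_2p^2q^2$. It follows that $-\bar uq^2+(z-\tau)p^2\ge2|\zeta|$ and hence $m_\tau^2-Q^2\ge m^2-us$. For $0<p^2<4m^2$ the singularities thus lie at real $s\ge m^2$, as the dispersion relation requires.

\subsection{TWIST FOUR}

The twist-four part of (\ref{FA}) is its limit $p^2\to0$ at fixed $a_P$. Let $[h](u)$ be the distribution in $u$ obtained by integrating a weight $h$ over $v,w,y$. Only one new function occurs,
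\begin{equation}
\chi(u)=\tfrac13\big(u\bar u+u^3\ln u+\bar u^3\ln\bar u\big),
\end{equation}
which vanishes at both end points together with $\chi'$. The weights, derived in the appendix, are
\begin{gather}
[1]=\varphi_A,\qquad[\xi_1\xi_2]=2\chi,\qquad[\bar\sigma]=\bar u\varphi_A-\chi',\nonumber\\
[\Delta]=\tfrac12u\bar u\varphi_A-\chi,\qquad[z]=u\bar u\varphi_A+2\chi-2u\chi' .
\label{weights}
\end{gather}
We expand $m^2-Q^2=D+(z-u\bar u)p^2-2\zeta$ and average over the azimuth, $\zeta\to0$ and $\zeta^2\to-\xi_1\xi_2p^2q^2/2$. The poles in $p^2$ cancel in (\ref{FA}), leaving
\begin{align}
F_A&=a_P\int_0^1du\Big\{m^2\mathcal P+\frac{[z+\Delta]}{D}+\frac{2q^2\chi}{D^2}\Big\},\qquad
\mathcal P=-\frac{2\chi-2u\chi'}{D^2}-\frac{4q^2\chi}{D^3},\nonumber\\
\tilde F_A&=a_P\int_0^1du\Big\{\frac{[\bar\sigma]}{D}-\frac{2(pq)\chi}{D^2}\Big\},\qquad
F^T_A=a_Pm\int_0^1du\Big\{\mathcal P-\frac{2\chi}{D^2}+\frac{[\Delta]}{m^2D}\Big\}.
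\end{align}
Finally we use $q^2=m^2-D-2u(pq)$ and $\partial_uD=-2(pq)$ and integrate by parts. This turns $\mathcal P$ into $-4m^2\chi/D^3$ and gives
\begin{align}
F_A&=a_P\int_0^1du\Big[\frac{\chi+\frac32u\bar u\varphi_A}{D}+\frac{2m^2\chi}{D^2}-\frac{4m^4\chi}{D^3}\Big],\nonumber\\
\tilde F_A&=a_P\int_0^1du\,\frac{\bar u\varphi_A}{D},\label{tw4}\\
F^T_A&=\frac{a_P}{m}\int_0^1du\Big[\frac{\frac12u\bar u\varphi_A-\chi}{D}-\frac{2m^2\chi}{D^2}-\frac{4m^4\chi}{D^3}\Big].\nonumber
\end{align}
These expressions are analytic in $q^2$ and also hold at positive $q^2$ within the range of the light-cone expansion. They have the form of tree-level terms and contain no logarithm of the factorization scale.

At $q^2=0$ we have $D=D_0\equiv m^2-us$, $m^2/D_0^2=\partial_u(u/D_0)$ and $2m^4/D_0^3=\partial_u^2(u^2/D_0)$. With $\chi''=1-\varphi_A$ the first line becomes
\begin{equation}
F_A=a_P\int_0^1du\,\frac{\omega(u)}{D_0},\qquad
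\omega=\tfrac13\big[u(1-7u)-u^2(9+8u)\ln u+\bar u(1-5u-8u^2)\ln\bar u\big].
\label{omega}
\end{equation}
The next term in the expansion of (\ref{FA}) at $q^2=0$, which is of twist six, is
\begin{equation}
\frac{a_Pm_P^2}{m^2}\av{\frac{z\Delta+\Delta^2/2}{D_0}-\frac{m^2(z^2+z\Delta-\Delta^2/2)}{D_0^2}+\frac{m^4(z^2-u^2\bar u^2)}{D_0^3}}.
\label{tw6}
\end{equation}

As a check we use the Ward identity
\begin{equation}
q^\mu F_{gg}[\gamma_\mu]=mF_{gg}[1]+m\langle gg|\bar c\,i\gamma_5c|0\rangle .
\end{equation}
It relates (\ref{exactV}) and (\ref{exactT}), which come from different parts of the heavy quark propagator and are derived by different methods. For $p^2\to0$ the anomaly equation of the heavy quark fixes the contact term to $-a_P/2$. The pole terms of the two sides differ by $a_Pm^2\int du\,[\sigma]/D$, so the identity requires
\begin{equation}
\int_0^1du\Big\{\frac{2m^2(pq)\chi}{D^2}+\frac{(pq)(\chi+\frac32u\bar u\varphi_A)+q^2\bar u\varphi_A}{D}\Big\}
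=-\frac12+\int_0^1du\,\frac{m^2[\bar\sigma]-(pq)[\Delta]}{D}.
\end{equation}
Eliminating $q^2$ as above and using (\ref{weights}) and $\int du\,\bar u\varphi_A=1/2$ shows that this holds for all $q^2$ and $s$.

\subsection{THE CHIRALLY ENHANCED TERM}

For charm the largest term of the sum rule is proportional to $\rho_P$, so its mass dependence matters for the ratios. Argument (i) applies equally to chirally odd quark bilinears. Up to quark-gluon operators and terms proportional to $m_\psi$, their matrix elements are those of a massless quark-antiquark pair with $J^P=0^-$, normalized to $\rho_P$:
\begin{equation}
\langle P|\bar\psi_\alpha(x)\psi_\beta(0)|0\rangle_{\rm odd}=\frac{i\rho_P}{2p^2}\Big\langle e^{ik_1x}(\s k_2\gamma_5\s k_1)_{\beta\alpha}\Big\rangle .
\end{equation}
The single bracket is the angular average. At twist three this is the known on-shell form of the asymptotic DAs \cite{GT,BF}. We keep it unexpanded. Inserting the free heavy quark propagator and taking the trace gives
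\begin{equation}
F_{\rm odd}[\gamma_\mu]=m\rho_P\Big\langle\frac{q_\mu+2k_{1\mu}+2r_\mu(q)/p^2}{m^2-(q+k_1)^2}\Big\rangle,\qquad
F_{\rm odd}[-i\sigma_{\mu\nu}q^\nu]=m^2\rho_P\Big\langle\frac{2r_\mu(q)/p^2}{m^2-(q+k_1)^2}\Big\rangle .
\label{odd}
\end{equation}
This replaces the contribution of the asymptotic twist-three DAs. At $q^2=0$ the whole mass dependence is a shift of $s$,
\begin{equation}
F_{\rm odd}=2m\rho_P\int_0^1\frac{u\,du}{m^2-u(s-m_P^2)} .
\label{odd0}
\end{equation}
Keeping $m_P$ only in the hard amplitude gives instead $m\rho_P\int du\,[(u+2u\bar u)/D+u\bar u(m^2-u^2m_P^2)/D^2]$. To first order in $m_P^2$, eq.~(\ref{odd0}) exceeds this by the twist-five term
\begin{equation}
-2m\rho_Pm_P^2\int_0^1du\,\frac{u^4}{D_0^2}.
\label{tw5}
\end{equation}

\section{NUMERICS}

\subsection{CHOICE OF INPUT}

We estimate the size of these effects at $q^2=0$ and at leading order, with the asymptotic twist-two DA and $B_2^g=0$. The radiative corrections and the remaining higher-twist terms are left out. In \cite{HCY} they change the charm form factors by a few percent and cancel in the ratios.

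Following \cite{OPS} we take $f_q=1.07f_\pi$, $f_s=1.34f_\pi$, $f_\pi=130.4$~MeV and $\phi=39.3^\circ$. Eq.~(\ref{aP}) gives
\begin{equation}
a_\eta=0.0220~{\rm GeV}^3,\qquad a_{\eta'}=0.0566~{\rm GeV}^3 .
\end{equation}
The anomaly term is linear in $a_P$ and can be rescaled to other values, such as the lattice results of \cite{RQCD}. Also from \cite{OPS} we take $f_D=206.7$~MeV, $f_{D_s}=260$~MeV and $(M^2,s_0)=(4.4,7)$~GeV$^2$ for charm and $(18,35.75)$~GeV$^2$ for bottom. Then $C_D=1.53$~GeV$^{-3}$ and $C_{D_s}=1.20$~GeV$^{-3}$.

For charm we set $m^2=1.54$~GeV$^2$ and $\rho_P/f_P=2.3$~GeV, and for bottom $m^2=20$~GeV$^2$ and $\rho_P/f_P=2.8$~GeV. These are rounded $\overline{MS}$ values at about $1.4$ and $3$~GeV.

\subsection{FORM FACTORS}

In this approximation
\begin{equation}
f_+(0)=C_H\big[m^2f_PJ_2+m\rho_PJ_3+a_PJ_A\big],
\label{f0}
\end{equation}
where $J_A=\mathcal BF_A/a_P$ and
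\begin{equation}
J_2=6\int_{u_0}^1du\,\bar u\,e^{-(m^2/u+\bar um_P^2)/M^2},\qquad
J_3=2\int_{u_1}^1du\,e^{-(m^2/u+m_P^2)/M^2}.
\end{equation}
The lower limits are the points where the brackets in the exponents reach $s_0$. Table~\ref{tabJ} lists the integrals, evaluated by hand with Simpson's rule. For charm, (\ref{omega}) and (\ref{tw6}) give
\begin{equation}
J_A\approx0.268-0.037\,m_P^2/m^2 .
\end{equation}
The twist-six correction is thus only 8\% even for the $\eta'$.

\begin{table}[htbp]
\centering
\begin{tabular}{c|ccc|ccc}
\hline\hline
 &\multicolumn{3}{c|}{charm}&\multicolumn{3}{c}{bottom}\\
 &$J_2$&$J_3$&$J_A$&$J_2$&$J_3$&$J_A$\\\hline
$m_P=0$&0.824&0.825&0.268&0.120&0.210&0.014\\
$\eta$&0.791&0.767&0.261&0.119&0.205&0.014\\
$\eta'$&0.727&0.658&0.246&0.116&0.195&0.014\\
\hline\hline
\end{tabular}
\caption{The integrals in eq.~(\ref{f0}). For bottom, $J_A$ is taken at twist four.}
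\label{tabJ}
\end{table}

The anomaly term adds to $f_+(0)$ the amounts
\begin{equation}
0.009\ (D\to\eta),\qquad0.021\ (D\to\eta'),\qquad0.007\ (D_s\to\eta),\qquad0.017\ (D_s\to\eta').
\end{equation}
The $D_s\to\eta$ form factor is negative, so its modulus decreases. For comparison, the terms of twist four to six included in \cite{HCY} sum to less than $5\cdot10^{-4}$ in each of these channels. For $B$ decays the anomaly term is below $10^{-3}$, partly because $\omega(u)$ changes sign near $u=0.86$, inside the narrower integration range.

The combination $f_++f_-$ receives no twist-two gluon contribution \cite{DM}, but it does receive an anomalous one. From (\ref{tw4}) we find $\mathcal B\tilde F_A\approx0.37\,a_P$ for charm. This adds $0.06$ for $D\to\eta'$ and $0.05$ for $D_s\to\eta'$.

\subsection{RATIOS AND THE GLUONIC MOMENT}

Table~\ref{tabR} shows the $\eta'/\eta$ ratios that follow from (\ref{f0}). For charm the meson masses lower them by 12\% and the anomaly term raises them by 5\%. To translate the net shift into $B_2^g$ we use the result of \cite{OPS} that $B_2^g=\pm20$ changes the ratios by $0.16$, $0.18$ and $0.26$ for $D_s$, $D$ and $B$. The smaller sensitivity found in \cite{HCY} would give larger values for charm.

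\begin{table}[htbp]
\centering
\begin{tabular}{c|ccc|c}
\hline\hline
 &mixing only&with masses&with masses and $F_A$&equivalent $|B_2^g|$\\\hline
$D_s$&1.22&1.07&1.13&12\\
$D$&0.82&0.72&0.76&7\\
$B$&0.82&0.79&0.79&2\\
\hline\hline
\end{tabular}
\caption{The ratios $|f_+^{H\eta'}(0)/f_+^{H\eta}(0)|$ for $B_2^g=0$. The last column is the gluonic moment that would produce the same deviation from the mixing value.}
\label{tabR}
\end{table}

Of the 12\% mass effect, about 7\% comes from the hard amplitudes, where $m_P$ is already kept in \cite{DM,MR}. The other 5\% comes from (\ref{tw5}), which changes $J_3$ by about $-0.40\,m_P^2/M^2$. For our input this new piece and the anomaly term nearly cancel in the charm ratios. The cancellation is accidental, since one is proportional to $\rho_P$ and the other to $a_P$. In the $D_s\to\eta$ form factor itself they add.

Once the masses are kept, the sum rule parameters no longer drop out of the ratios. Varying $M^2$ by $\pm1.1$~GeV$^2$ changes the charm ratios by roughly 3\%, mostly through the factor $e^{-m_P^2/M^2}$ in $J_3$. A difference between the effective thresholds for $\eta$ and $\eta'$ would add to this.

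\section{SUMMARY AND DISCUSSION}

We have derived the coefficient of the anomaly matrix element in the LCSRs for $f_+$, $f_0$ and $f_T$. Existing analyses can include it by using the substitution (\ref{rule}) and adding (\ref{tw4}), or (\ref{FA}) with (\ref{inv}) for the full mass dependence. The chirally enhanced term should be replaced by (\ref{odd}) at the same time, since the two changes are of similar size.

This changes the interpretation of the ratios studied in \cite{OPS}. Even without a twist-two gluon component they deviate from the mixing values, by an amount that differs between $D_s$, $D$ and $B$. Attributing the whole deviation to $B_2^g$ would give three inconsistent values. The $B$ ratio is the least affected.

The numbers in section IV are leading-order estimates at $q^2=0$. They do not replace a full error analysis or a calculation of the branching fractions. Three-gluon operators, the non-factorizable quark-gluon terms of twist five and higher, and the $O(\alpha_s)$ corrections to the new terms remain unknown and may affect the ratios further.

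\section*{Appendix}

\subsection*{Quark propagators}

For a colour-singlet pair the three-gluon vertex drops out and the field can be treated as abelian. We absorb the coupling, write $A(x)=\sum_j\epsilon_je^{ik_jx}$ and $S=(\s P-m)^{-1}$ with $P=i\partial+A$, and keep the terms bilinear in $\epsilon_1$ and $\epsilon_2$. The state $\langle gg|$ is obtained by the replacement
\begin{equation}
\epsilon_1^\alpha\epsilon_2^\beta\to NE^{\alpha\beta},\qquad E^{\alpha\beta}=\tfrac14\tr[\gamma_5\gamma^\alpha\gamma^\beta\s k_1\s k_2],
\end{equation}
followed by the angular average. The constant $N$ includes the colour factor. Under this replacement $\epsilon_1\epsilon_2$, $\epsilon_ik_j$ and $(\epsilon_1x)(\epsilon_2x)$ vanish. Let $\Sigma_j=\s\epsilon_j\s k_j$, $\alpha_j=k_jx$, $e_j=\int_0^1dv\,e^{iv\alpha_j}$ and $r=r(x)$. The Dirac algebra gives
\begin{gather}
E_{\alpha\beta}\gamma^\alpha\gamma^\beta=-[\s k_1,\s k_2]\gamma_5,\qquad
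E_{\alpha\beta}\gamma^\alpha\s l\gamma^\beta=-2[(lk_2)\s k_1-(lk_1)\s k_2]\gamma_5,\nonumber\\
\Sigma_1\Sigma_2\to Np^2\s k_1\s k_2\gamma_5,\quad\Sigma_1\gamma_\mu\Sigma_2\to0,\quad
(\epsilon_2x)\Sigma_1\to NX,\quad X=(\alpha_1\s k_2-\tfrac12p^2\s x)\s k_1\gamma_5 .
\label{dirac}
\end{gather}
We factor out the Wilson line $W=\exp[i\sum_j(\epsilon_jx)e_j]$ by writing $S(x,0)=W\hat S(x,0)$ and $S(0,x)=W^{-1}\hat S(0,x)$. It cancels in the loop, so that
\begin{equation}
F_{gg}[\Gamma]=-m\int d^4x\,e^{iqx}\tr[\Gamma\hat S_c(x,0)\gamma_5\hat S_\psi(0,x)].
\label{loop}
\end{equation}
The trace contains a factor $m$, so the superficial degree of divergence is $-1$ and there are no contact terms. We use the proper-time kernel
\begin{equation}
K_T=\frac{i\,e^{x^2/4T}}{(4\pi T)^2},\qquad\int d^4x\,e^{iQx}K_T=e^{TQ^2},\qquad
b=\frac i2\int_0^\infty dT\,e^{-m^2T}K_T .
\end{equation}
The integrals are understood by continuation from the Euclidean region. The Fourier transform of $\s l/(l^2-m^2)^2$ with $e^{ilx}$ is $-\s x\,b$, and $b=1/(8\pi^2x^2)$ for $m=0$.

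\emph{Part even in the mass.} At first order in the field one Feynman parameter gives the familiar expression \cite{BB}, which is exact for an on-shell gluon:
\begin{equation}
\hat S^{(1)}(0,x)=b\int_0^1\!dv\,e^{iv\alpha_j}(v\s x\Sigma_j+\bar v\Sigma_j\s x),\qquad
\hat S^{(1)}(x,0)=-b\int_0^1\!dv\,e^{iv\alpha_j}(\bar v\s x\Sigma_j+v\Sigma_j\s x).
\label{S1}
\end{equation}
At second order let $l_1=l-k_1$, $l_2=l+k_2$, $d=l^2-m^2$ and $d_j=l_j^2-m^2$. By (\ref{dirac}), the even part of $E_{\alpha\beta}(\s l_1+m)\gamma^\alpha(\s l+m)\gamma^\beta(\s l_2+m)$ is
\begin{equation}
(\s l_1\s V\s l_2+m^2\s V-m^2p^2\s p)\gamma_5,\qquad V=d_2k_1+d_1k_2-d\,p .
\end{equation}
We insert the three identities
\begin{gather}
\s l_1\s k_1\s l_2+m^2\s k_1=d\,\s l_1-d_1\s l+\s l\s k_1\s k_2,\qquad
\s l_1\s k_2\s l_2+m^2\s k_2=d_2\s l-d\,\s l_2-\s k_1\s k_2\s l,\nonumber\\
\s l_1\s p\,\s l_2+m^2\s p=d_2\s l_1-d_1\s l_2 .
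\end{gather}
The second-order propagator then reduces to
\begin{equation}
N\Big[\frac{\s l\s k_1\s k_2}{d_1d}-\frac{\s k_1\s k_2\s l}{d\,d_2}-\frac{m^2p^2\s p}{d_1d\,d_2}\Big]\gamma_5+(1\leftrightarrow2).
\label{S2mom}
\end{equation}

The first two terms contribute $-Nb\,[\s x\s k_1\s k_2\,e_1e^{i\alpha_2}-\s k_1\s k_2\s x\,e_2]\gamma_5$ to $S(0,x)$. The product of $W$ and (\ref{S1}) adds $iNb\,e_2\int dv\,e^{iv\alpha_1}(v\s xX+\bar vX\s x)$. Structures proportional to $E_{\alpha\beta}\gamma^\alpha x^\beta$ vanish in the angular average, so we may replace
\begin{equation}
\s x\s k_1\s k_2\to\tfrac12p^2\s x-\s r,\quad\s k_1\s k_2\s x\to\tfrac12p^2\s x+\s r,\quad
\s xX,\ X\s x\to[\alpha_1\s r+\tfrac12p^2(\alpha_1\s x-x^2\s k_1)]\gamma_5 .
\end{equation}
Since $e^{i\alpha_j}=1+i\alpha_je_j$, the terms with $\s r$ and $\s x$ cancel when $(1\leftrightarrow2)$ is added. What remains is $-\frac i2Nb\,p^2x^2e_1e_2\,\s p\gamma_5$. We rewrite it using $x^2K_T=-4\partial_T(T^2K_T)$ and add the last term of (\ref{S2mom}), whose two Feynman parameters become $v$ and $w$. With $Z=e^{Tp^2\Delta}$ the result is
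\begin{equation}
\hat S^{(2)}(0,x)=\hat S^{(2)}(x,0)=Np^2m^2\s p\gamma_5\int_0^\infty dT\,e^{-m^2T}T^2K_T\av{e^{i\kappa x}(Z-1)}.
\label{S2}
\end{equation}
For a massless quark only the first two terms of (\ref{S2mom}) are present, and
\begin{equation}
\hat S_\psi^{(0)}(0,x)=-\frac{\s x}{2\pi^2x^4},\qquad
\hat S_\psi^{(2)}(0,x)=-\frac{iNp^2}{16\pi^2}\,\s p\gamma_5\av{e^{i\kappa x}}.
\end{equation}
The matrix element (\ref{bilocal}) equals $-i\tr[\gamma_\mu\gamma_5\hat S_\psi^{(2)}]$. At $x=0$, eqs.~(\ref{anomaly}) and (\ref{norm}) then fix
\begin{equation}
N=-4\pi^2i\,a_P/p^4 .
\end{equation}
For a heavy quark, (\ref{S2}) at $x=0$ gives the decay constant $-a_P/(12m^2)$ to leading order in $1/m^2$, in agreement with \cite{FPG}.

\emph{Part odd in the mass.} This part is $m/(\s P^2-m^2)$, and $\s P^2=P^2+\sum_j\Sigma_je^{ik_jx}$. We write it as $-mW\int dT\,e^{-m^2T}K_T\,U$ and use the worldline representation \cite{Schubert}. There $WU$ is the average of $\exp(i\int A\,dz)$ times the path-ordered exponential of $T\int dv\sum_j\Sigma_je^{ik_jz(v)}$. The paths $z(v)$ are Gaussian, with mean $vx$ and covariance $-2Tg^{\mu\nu}\Delta(v,w)$.

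The two plane waves average to $e^{i\kappa x}Z$. Contractions with $\dot z$ produce $\epsilon_ik_j$ or $\epsilon_1\epsilon_2$ and drop out. After division by $W$ we have $U^{(0)}=1$ and
\begin{equation}
U^{(1)}=T\int_0^1\!dv\,e^{iv\alpha_j}\Sigma_j,\qquad
U^{(2)}=N\av{e^{i\kappa x}\big[iT(Z-1)X+\theta(\delta)\,T^2Zp^2\s k_1\s k_2\gamma_5\big]}+(1\leftrightarrow2).
\end{equation}
Here and below $1\leftrightarrow2$ includes $v\leftrightarrow w$.

\subsection*{Traces and Fourier transformation}

For the vector current only the odd part of the heavy propagator contributes, and (\ref{loop}) becomes
\begin{equation}
F_{gg}[\gamma_\mu]=m^2\int d^4x\,e^{iqx}\int_0^\infty dT\,e^{-m^2T}K_T\tr[\gamma_\mu U\gamma_5\hat S_\psi].
\end{equation}
With both gluons on the light line the trace is $a_Pp_\mu/p^2$ times the phase $e^{i\kappa x}$. With one gluon on each line we need $\tr[\gamma_\mu\s k_1\s k_2\s x]=4r_\mu+2p^2x_\mu$ and obtain
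\begin{equation}
\frac{NTp^2}{2\pi^2x^2}\big[\bar w(\tfrac12p^2x+r)+\bar v(\tfrac12p^2x-r)\big]_\mu=-\frac{2ia_PT}{x^2}\,Y_\mu(x).
\end{equation}
With both gluons on the heavy line we need
\begin{align}
\tr[\gamma_\mu U^{(2)}\gamma_5\s x]=N\Big\langle\!\!\Big\langle e^{i\kappa x}\Big\{&iT(Z-1)\big[2p^2x^2p-2p^2(\alpha_1+\alpha_2)x-4(\alpha_1-\alpha_2)r\big]\nonumber\\
&+T^2Zp^2\big[4\,{\rm sgn}(\delta)\,r+2p^2x\big]\Big\}_\mu\Big\rangle\!\!\Big\rangle .
\end{align}
Since $Z-1$ is continuous and vanishes on the boundary of the $(v,w)$ square, we can integrate by parts:
\begin{equation}
-i(\alpha_1+\alpha_2)(Z-1)\to Tp^2(1-2\sigma)Z,\qquad
-i(\alpha_1-\alpha_2)(Z-1)\to Tp^2(\delta-{\rm sgn}\,\delta)Z .
\end{equation}
The curly bracket becomes $2iT(Z-1)p^2x^2p+4T^2Zp^4Y(x)$. The three contributions add up to
\begin{equation}
\tr[\gamma_\mu U\gamma_5\hat S_\psi]=a_P\av{e^{i\kappa x}\Big\{\frac{p_\mu}{p^2}-2iZY_\mu(x)\Big(\frac T{x^2}-\frac{4T^2}{x^4}\Big)+\frac{T(Z-1)}{x^2}\Big(2iY_\mu(x)-\frac{4p_\mu}{p^2}\Big)\Big\}}.
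\label{trace}
\end{equation}

The explicit form of $K_T$ implies
\begin{equation}
\frac{T^2K_T}{x^2}=-\frac14\int_0^TdT'K_{T'},\qquad
\frac{T^3K_T\,x_\mu}{x^4}=\frac18\int_0^TdT'(T-T')\,\partial_\mu K_{T'},
\end{equation}
and hence
\begin{equation}
\int d^4x\,e^{iQx}\!\int_0^\infty\! dT\,e^{-m_\tau^2T}K_T\Big\{\frac{T^2}{x^2},\ \frac{T^3x_\mu}{x^4}\Big\}
=\Big\{-\frac{\cH_\tau}4,\ -\frac{iQ_\mu\cH_\tau}{8m_\tau^2}\Big\}.
\label{FT}
\end{equation}
In the second term of (\ref{trace}) we use $x_\nu K_T(T/x^2-4T^2/x^4)=2\partial_\nu(T^2K_T/x^2)$, which gives $Y_\mu(Q)\cH_\Delta$. In the third we write $Z-1=Tp^2\int_0^\Delta d\tau\,e^{Tp^2\tau}$ and replace $x$ by $-i\partial/\partial Q$ in $Y$. This yields (\ref{exactV}).

For the scalar and tensor currents only the even part contributes. Both gluons on the light line give the first term of (\ref{exactT}) directly. For one gluon on each line, (\ref{dirac}) gives
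\begin{equation}
(\bar v\s x\Sigma_1+v\Sigma_1\s x)\gamma_5(w\s x\Sigma_2+\bar w\Sigma_2\s x)+(1\leftrightarrow2)\to Np^4x^2(1-2\sigma),
\end{equation}
which leads to the second term. The third follows from (\ref{S2}) and the second formula in (\ref{FT}).

\subsection*{Momentum fraction weights}

At fixed $v$ and $w$ the fraction $u$ is uniformly distributed between them. For a weight symmetric under $1\leftrightarrow2$ this gives
\begin{equation}
[h](u)=2\int_0^{\bar u}d\xi_1\int_0^ud\xi_2\,\frac{h}{\xi_1+\xi_2}.
\end{equation}
Elementary integration yields
\begin{equation}
[1]=\varphi_A,\qquad[\xi_1+\xi_2]=2u\bar u,\qquad[\xi_1-\xi_2]=2(u^2\ln u-\bar u^2\ln\bar u)=2\chi',\qquad[\xi_1\xi_2]=2\chi .
\end{equation}
Eq.~(\ref{weights}) follows from $\sigma=u+(\xi_1-\xi_2)/2$, $\Delta=(\bar u-\xi_1)(u-\xi_2)$ and $z=u\bar u-u(\xi_1-\xi_2)+\xi_1\xi_2$, together with the identity $3\chi+(\bar u-u)\chi'=u\bar u(1-\varphi_A/2)$.

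\end{document}
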